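\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm,headheight=14pt]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Tg}{\mathcal T_g}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\NL}{\operatorname{NL}}
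\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Energy and rank-two non-abelian NL loci]{On harmonic energy and the algebraicity of rank-two non-abelian Noether--Lefschetz loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Zuo proved that a positive-dimensional component of the non-abelian Noether--Lefschetz locus of a non-unitary representation
\[
\rho:\pi_1(\Sigma_g)\longrightarrow \mathrm{SL}_2(\mathbb R)
\]
has algebraic image in $\mathcal M_g$ exactly when $\operatorname{im}\rho$ is discrete, and exactly when it is a Hurwitz component. Their argument rests on the classification of rank-two local systems on quasi-projective varieties. We give a direct proof that uses harmonic maps from compact Riemann surfaces only. If $\operatorname{im}\rho$ is not discrete, the energy of $\rho$ over one suitable local field produces a nonconstant negative plurisubharmonic function, which an algebraic variety cannot carry.
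\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $g\ge2$. Let $\Pi$ be the fundamental group of a closed oriented surface $\Sigma_g$ of genus $g$, and let
\[
 p:\Tg\longrightarrow\Mg
\]
be the projection from Teichm\"uller space to the moduli space of curves. A representation $\rho:\Pi\to\SL_2(\R)$ defines a local system $\mathbb V_{\rho,X}$ on every marked curve $X\in\Tg$. Its \textbf{non-abelian Noether--Lefschetz locus} is
\[
 \NL_{\R}(\rho):=\{X\in\Tg:\ \mathbb V_{\rho,X}\text{ underlies a weight-one $\R$PVHS}\},
\]
where PVHS stands for polarized variation of Hodge structure. Loci of this kind are due to Simpson \cite[\S12]{Simpson97}. He predicted that they are algebraic for integral local systems, as Hodge loci are \cite{CDK}, and Engel and Tayou \cite{EngelTayou26} established the $\Q$-anisotropic case. For real local systems of rank two, Hu and Zuo determined exactly when algebraicity holds. The purpose of this paper is to give a simpler proof of their theorem.

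\begin{theorem}[{Hu--Zuo \cite[Theorem~1.1]{HuZuo}}]\label{thm:main}
Let $\rho:\Pi\to\SL_2(\R)$ be non-unitary, and let $U$ be a connected component of $\NL_{\R}(\rho)$ of positive dimension. Then these conditions are equivalent:
\begin{enumerate}
\item $p(U)$ is a closed algebraic subvariety of $\Mg$;
\item $\rho(\Pi)$ is a discrete subgroup of $\SL_2(\R)$;
\item $U$ is a marked fixed-target orbifold Hurwitz component \textup{(}Definition~\ref{def:hurwitz}\textup{)}.
\end{enumerate}
\end{theorem}

The difficult implication is (i)$\Rightarrow$(ii). Hu and Zuo extend $\rho$ to the total space of an algebraic family of curves and apply the theorem of Corlette--Simpson and Loray--Pereira--Touzet \cite{CorletteSimpson08,LPT}, by which the extension comes from an orbicurve or from a polydisk Shimura stack. They reduce the second case to the first, and conclude with a dimension count, the Milnor--Wood inequality and Goldman's maximality theorem. We use none of these steps. Instead we deduce the implication from Liouville's theorem and the following statement, in which algebraicity plays no role.

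\begin{proposition}\label{prop:main}
Let $\rho$ and $U$ be as in Theorem~\ref{thm:main}. If $\rho(\Pi)$ is not discrete, then $U$ carries a nonconstant, negative, continuous plurisubharmonic function which is invariant under all mapping classes preserving $U$.
\end{proposition}

The idea is as follows. A non-discrete $\rho(\Pi)$ contains an elliptic element of infinite order. Over a suitable local field, this element acts without fixed points on hyperbolic three-space or on a tree. The function is $-1/E$, where $E$ is the energy of the equivariant harmonic map to that space. If $E$ did not change when the branch points of the period map are moved, then the harmonic map, or in the tree case its Hopf differential, would be pulled back from the period domain. The elliptic elements rule this out.

\begin{remark}\label{rem:credit}
The proof draws on the following earlier work.
\begin{enumerate}
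\item Lemma~\ref{lem:local} corresponds to \cite[Lemma~2.1]{HuZuo}. The argument for its second part is that of Hu and Zuo, as is the normal-family argument for closedness. For smoothness, see also \cite{Tosic24}. Moving branch points is a classical construction \cite{Tan94,CDF14}.
\item For smooth targets, Toledo \cite{Toledo12} proved that $E$ is plurisubharmonic, and Kim--Wan--Zhang \cite{KWZ} proved the same for $-1/E$. The equality case is studied in \cite{Toledo12,Tosic23}. Miyachi \cite{Miyachi17} treated extremal length, which is the case of a tree dual to a measured foliation, and Wentworth \cite{Wentworth07} obtained the first variation for general metric targets. We prove the formulas that we need.
\item The closest precedent for the method is the work of To\v si\'c \cite{Tosic24}, which follows ideas of Gromov \cite[\S4.6]{Gromov12}. It factors constant-energy families of harmonic maps through a curve, and obtains constancy from Liouville's theorem in an application to mapping class groups. Its factorization theorem assumes a convex cocompact target, so it does not cover the actions that occur here.
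\item The idea of testing a representation against harmonic maps at other places of its field of definition comes from \cite{Simpson92,GromovSchoen92}, and it also underlies \cite{CorletteSimpson08}. Here a single place suffices, and no harmonic map on a noncompact or higher-dimensional variety is needed.
\end{enumerate}
\end{remark}

Section~\ref{sec:local} describes the locus by the implicit function theorem and proves a descent lemma for the period map. Section~\ref{sec:energy} recalls the classical facts on harmonic maps from compact Riemann surfaces, computes the second variation of $E$, and analyzes the case of constant energy. Section~\ref{sec:main-proof} proves Proposition~\ref{prop:main} and Theorem~\ref{thm:main}. There the Schwarz lemma replaces the analysis of degenerating twisted stable maps used in \cite{HuZuo} for (iii)$\Rightarrow$(i).

\section{Local geometry of the fixed-monodromy locus}\label{sec:local}

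For a representation $\tau:\Pi\to\PSL_2(\R)$, let $N(\tau)$ be the set of $X\in\Tg$ that admit a \textbf{period map}, that is, a nonconstant $\tau$-equivariant holomorphic map
\[
 F:\widetilde X\longrightarrow\HH
\]
to the upper half-plane. Suppose that $X\in N(\tau)$. Let $\cN$ be the line bundle on $X$ induced by $F^*T_{\HH}$, and regard $dF$ as a map $T_X\to\cN$. Put
\[
 e:=-\deg\cN,\qquad D:=\Div(dF),\qquad b:=\deg D=2g-2-e.
\]
The integral over $X$ of the pulled-back area form is $2\pi e$, so $e>0$. The integral is the same for all smooth $\tau$-equivariant maps to $\HH$, since they are equivariantly homotopic. Hence $e$ and $b$ depend only on $\tau$.

The group $\tau(\Pi)$ has no finite orbit in $\mathbb P^1(\C)$, and is therefore Zariski dense. Indeed, the stabilizer in $\PSL_2(\R)$ of a point of $\mathbb P^1(\C)$ is conjugate to the rotation group or to the affine group. Each of these preserves a primitive of the area form, so a finite orbit would give $e=0$ by Stokes' theorem on a finite cover of $X$.

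Let $\rho$ be as in Theorem~\ref{thm:main}, with projectivization $\bar\rho$. A weight-one $\R$PVHS on $\mathbb V_{\rho,X}$ amounts to an equivariant holomorphic map to the upper or lower half-plane, which is nonconstant because $\rho$ is non-unitary. Only one of the two half-planes occurs for a given $\rho$, since the complex conjugate of a map to the lower one has negative area. After conjugating $\rho$ in $\GL_2(\R)$, we thus have
\[
 \NL_{\R}(\rho)=N(\bar\rho).
\]
In this case $\cN\simeq L^{-2}$, where $L$ is the Hodge line bundle, so $e\ge2$.

\begin{lemma}[Smoothness and rigidity]\label{lem:local}
Let $X\in N(\tau)$.
\begin{enumerate}
\item The set $N(\tau)$ is a closed complex submanifold of $\Tg$ of dimension $b$. The period map is unique and varies holomorphically over $N(\tau)$, and
\begin{equation}\label{eq:tangent}
 T_{[X]}N(\tau)=\ker\bigl(H^1(X,T_X)\xrightarrow{\,dF\,}H^1(X,\cN)\bigr).
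\end{equation}
\item Suppose that $e\ge2$. If $N(\tau')$ passes through $X$ with the same tangent space as $N(\tau)$, then $\tau'$ is conjugate to $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F_1$ and $F_2$ are period maps on $X$, then $(F_1-F_2)^2$ is a holomorphic section of the negative line bundle $\cN_1\otimes\cN_2$. Hence $F_1=F_2$.

If a sequence in $N(\tau)$ converges in $\Tg$, then by Montel's theorem its period maps subconverge, with all derivatives, to an equivariant holomorphic map into $\HH\cup\partial\HH$. The limit is nonconstant because $\tau(\Pi)$ has no fixed point, so it is a period map. Thus $N(\tau)$ is closed and $F$ varies continuously over it.

Choose a space $V$ of smooth Beltrami differentials that maps isomorphically onto $H^1(X,T_X)$. A neighborhood of $0\in V$ is a holomorphic chart of $\Tg$. Equivariant maps $G$ close to $F$ correspond to small sections $\eta=(F-\bar F)(G-F)/(G-\bar F)$ of $\cN$. The condition $G_{\bar z}=\nu G_z$, for $\nu\in V$, is a holomorphic equation in $(\nu,\eta)\in V\oplus C^{1,\alpha}(X,\cN)$, with linearization
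\begin{equation}\label{eq:linearized}
 (\nu,\eta)\longmapsto\bar\partial\eta-\nu\,dF.
\end{equation}
The cokernel of $dF:T_X\to\cN$ is a torsion sheaf of length $b$, and $H^0(X,\cN)=0$. Hence the map in \eqref{eq:tangent} is onto and has a $b$-dimensional kernel. It follows that \eqref{eq:linearized} maps onto the $\cN$-valued $(0,1)$-forms of class $C^{0,\alpha}$, and that its kernel projects isomorphically onto the kernel in \eqref{eq:tangent}. By the implicit function theorem, the small solutions form a complex $b$-manifold embedded in $V$. By the continuity of $F$, this manifold is all of $N(\tau)$ near $X$.

(ii) Let $F'$ be the period map for $\tau'$, and put $D'=\Div(dF')$. Comparing dimensions gives $\deg D'=\deg D$. By Serre duality, the conormal space of $N(\tau)$ at $X$ is $H^0(X,K_X^2(-D))$. The bundle $K_X^2(-D)$ has degree $2g-2+e\ge2g$ and so has no base points. The conormal space therefore determines $D$, and $D'=D$.

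Consequently the metrics pulled back by $F$ and $F'$ have the form $r|dz|^2$ and $\exp(2f)\,r|dz|^2$, with $f$ smooth on $X$. Both have curvature $-1$ away from $D$, so $\Delta f=(\exp(2f)-1)r$. Multiplying by $f$ and integrating gives $f=0$. Hence $F'=A\circ F$ for some $A\in\PSL_2(\R)$, and $\tau'=A\tau A^{-1}$.
\end{proof}

We will use explicit curves in $N(\tau)$. Near a critical point $x$ of $F$, choose a coordinate $\zeta$ with $F=F(x)+\zeta^n$, and a cutoff function $\chi$ equal to $1$ near $x$. For $j\in\{0,1\}$ and small $t\in\C$, set
\begin{equation}\label{eq:move}
 F_t:=F+t\chi\zeta^j
\end{equation}
on the coordinate disk, extend equivariantly to its translates, and put $F_t=F$ elsewhere. The Beltrami differential $\mu_t=\bar\partial F_t/\partial F_t$ is smooth, holomorphic in $t$, and supported in the support of $d\chi$. It defines a curve $X_t\in N(\tau)$ with period map $F_t$. For $j=1$ and $t\ne0$, the point $x$ splits into $n-1$ simple critical points. Hence \emph{every component of $N(\tau)$ contains a point at which $D$ is reduced}.

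\begin{lemma}[Descent along the period map]\label{lem:descent}
The map $F$ is surjective. Let $f$ be a real-analytic map from $\widetilde X$ to a real-analytic manifold. Suppose that near each critical point $x$ of $F$ we have $f=v_x\circ F$, for a real-analytic germ $v_x$ at $F(x)$. Then $f=v\circ F$ for a real-analytic map $v$ defined on all of $\HH$.
\end{lemma}

\begin{proof}
Fix $x_0\in\widetilde X$. Every geodesic ray from $F(x_0)$ lifts to a path from $x_0$. Indeed, lifts exist locally, even through critical points, and a lift of finite length has an endpoint because the pulled-back length metric is complete, $X$ being compact. In particular $F$ is surjective.

A germ $v_x$ also exists at every regular point, and all these germs are unique because $F$ is open. Along a lifted ray they therefore form an analytic continuation of $v_{x_0}$. The continuations along all rays from $F(x_0)$ define an analytic map $v$ on $\HH$. The equality $f=v\circ F$ holds near $x_0$, hence everywhere.
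\end{proof}

\section{Harmonic maps and their energy}\label{sec:energy}

Let $k$ be $\C$ or a finite extension of some $\Q_\ell$. Accordingly, let $Y$ be hyperbolic three-space $\HH^3$ or the Bruhat--Tits tree of $k$, with edges of length one. The group $\PGL_2(k)$ acts isometrically on $Y$ with compact stabilizers. Throughout this section we fix a representation
\[
 \sigma:\Pi\longrightarrow\SL_2(k)
\]
with unbounded, Zariski-dense image.

We extend the metric $\langle\ ,\ \rangle$ of $Y$ complex-bilinearly and put $|a|^2=\langle a,\bar a\rangle$. The \textbf{energy} of a $\sigma$-equivariant locally Lipschitz map $u:\widetilde X\to Y$ is $\int_X|u_z|^2$, where we omit the Euclidean area element of the local coordinate $z$. Its \textbf{Hopf differential} is $\Phi=\langle u_z,u_z\rangle\,dz^2$. For a tree these formulas make sense because $du$ is almost everywhere a real one-form defined up to sign. We use the following classical facts.

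\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Let $Y=\HH^3$. There is a unique equivariant harmonic map $u$. It is real-analytic and has least energy \cite{Donaldson87,Corlette88}, and it depends smoothly on the complex structure \cite{EellsLemaire81,Slegers22}. With the $(0,1)$-part of the Levi-Civita connection, $u^*TY\otimes\C$ is the bundle $\End_0(\cE)$ of trace-free endomorphisms of a holomorphic rank-two bundle $\cE$ with trivial determinant, and $\langle\ ,\ \rangle$ is a multiple of the trace form. The Higgs bundle $(\cE,\partial u)$ is stable: every $\partial u$-invariant line subbundle has negative degree \cite{Hitchin87,Donaldson87}.
\item Let $Y$ be a tree. There is an equivariant locally Lipschitz map $u$ of least energy \cite[\S7]{GromovSchoen92}. Its Hopf differential is holomorphic and not identically zero. Near any point where $\Phi\ne0$, one has $u=c\circ h$, where $h$ is a real harmonic function and $c:\R\to Y$ is a unit-speed geodesic \cite{DDW00,FarbWolf01}.
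\end{enumerate}

Write $E(X)=E_\sigma(X)$ for the least energy. It is positive because $\sigma(\Pi)$ has no fixed point in $Y$.

Let $\mu_t=t\mu+O(t^2)$ be smooth Beltrami differentials on $X$, holomorphic in $t$. They define curves $X_t$, with least-energy maps $u_t$ and Hopf differentials $\Phi_t$. Put $u=u_0$, $\Phi=\Phi_0$ and $E(t)=E(X_t)$. The energy on $X_t$ of an equivariant map $v$ is
\begin{equation}\label{eq:functional}
 I_t(v)=\int_X\frac{|v_{\bar z}-\mu_tv_z|^2}{1-|\mu_t|^2}.
\end{equation}
In the tree case we always assume that the $\mu_t$ vanish on a fixed neighborhood of the zeros of $\Phi$. Every germ of holomorphic disk in $\Tg$ can be represented in this way, since by Serre duality the Beltrami differentials supported in any nonempty open set span $H^1(X,T_X)$.

\subsection{Reduction from a tree to a line}

Let $Y$ be a tree. Let $\widehat X\to X$ be the compact, possibly disconnected, double cover defined by $\sqrt\Phi$, and let $\widehat X^*$ be the part where $\Phi\neq0$. Then $\omega=2\operatorname{Re}\sqrt\Phi$ is a harmonic form on $\widehat X$, and $du=\pm\omega$. By linear Hodge theory there are real functions $s_t$ on $\widehat X$, smooth in $t$ and odd under the covering involution, such that $s_0=0$ and $\omega+ds_t$ is harmonic for the complex structure lifted from $X_t$.

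\begin{lemma}\label{lem:tree}
The differential $\Phi_t$ depends continuously on $t$. For the appropriate choice of sign, $\omega_t:=\pm du_t$ satisfies
\[
 \omega_t=\omega+ds_t+o(|t|)
\]
uniformly on compact subsets of $\widehat X^*$.
\end{lemma}

\begin{proof}
Fix a conformal metric on $X$, and put $\delta_t=\min_\pm|\omega_t\pm\omega|$. Let $m$ be the pointwise midpoint of $u$ and $u_t$. For a unit vector $a$, convexity of the distance in a tree gives $2|dm(a)|\le|\omega(a)|+|\omega_t(a)|$, that is,
\[
 |dm(a)|^2\le\tfrac12\omega(a)^2+\tfrac12\omega_t(a)^2-\tfrac14\min_\pm\bigl(\omega_t(a)\pm\omega(a)\bigr)^2.
\]
A linear form is at least half its norm in absolute value on two thirds of the unit circle. So the last minimum is at least $\delta_t^2/4$ on a third of the circle. Average over $a$ and integrate over $X$. Using first $I_0(u)\le I_0(m)$ and then $I_t(u_t)\le I_t(u)$, we get
\begin{align*}
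 \tfrac1{48}\|\delta_t\|_{L^2}^2&\le I_0(u_t)-I_0(u)\le(I_0-I_t)(u_t)-(I_0-I_t)(u)\\
 &\le C|t|\int_X|\omega_t-\omega|\,|\omega_t+\omega|\le C'|t|\,\|\delta_t\|_{L^2}.
\end{align*}
The second line holds because $I_0-I_t$ is the integral of a quadratic form with coefficients $O(|t|)$, and because the energies of the $u_t$ are bounded. Thus $\|\delta_t\|_{L^2}=O(|t|)$. In particular $\Phi_t\to\Phi$ in $L^1$, hence uniformly, as $\Phi_t$ is holomorphic on $X_t$. We have not yet used the assumption on the support of $\mu_t$, so continuity holds at every $t$.

On a compact subset of $\widehat X^*$, and for small $t$, choose the sign that makes $\omega_t$ close to $\omega$. In (H2) we may take $c$ to send integers to vertices. Then $h$ is well defined up to $h\mapsto\pm h+n$ with $n\in\Z$. Hence the periods of $\omega_t$ are integers, and on any fixed loop in $\widehat X^*$ they agree with those of $\omega$ for small $t$.

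The forms $(\omega_t-\omega-ds_t)/|t|$ are harmonic for the structure lifted from $X_t$. On each compact subset of $\widehat X^*$, their $L^2$-norms are eventually bounded by a constant independent of that subset. By interior elliptic estimates, every sequence $t\to0$ has a subsequence along which they converge locally uniformly. The limit is a square-integrable harmonic form on $\widehat X^*$ with no periods. Its $(1,0)$-part, being holomorphic and square-integrable, extends over the punctures. So the limit is an exact harmonic form on $\widehat X$, and it vanishes.
\end{proof}

To first order in $t$, we may therefore replace $u_t$ by the real harmonic function $h+s_t$, where $h$ is a local primitive of $\omega$. We do so whenever we differentiate in $t$ below. The target is then $\R$, and $\int_X$ means $\frac12\int_{\widehat X}$.

\subsection{The second variation}

For either kind of target, put
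\[
 w:=\partial_tu_t|_{t=0},\qquad \beta:=\nabla_{\bar z}w-\mu u_z,
\]
where $\partial_t$ is the $(1,0)$-derivative and $\nabla$ is the Levi-Civita connection. In the tree case, $w=\partial_ts_t|_{t=0}$ is a smooth odd function on $\widehat X$.

\begin{proposition}\label{prop:variation}
The function $E(t)$ is $C^1$, and it is twice differentiable at $t=0$, where
\begin{align}
 \partial_tE&=-\int_X\mu\langle u_z,u_z\rangle=\int_X\langle\beta,u_z\rangle,\label{eq:first}\\
 \partial_{\bar t}\partial_tE&=2\int_X\Bigl(|\beta|^2+|w|^2|u_z|^2-|\langle w,u_{\bar z}\rangle|^2\Bigr).\label{eq:second}
\end{align}
The function $-1/E$ is continuous and plurisubharmonic on $\Tg$.
\end{proposition}

\begin{proof}
By minimality, $E(t')-E(t)$ lies between $(I_{t'}-I_t)(u_{t'})$ and $(I_{t'}-I_t)(u_t)$. The pulled-back metrics $\langle du_t,du_t\rangle$ are continuous in $t$, by (H1) or Lemma~\ref{lem:tree}. So $E(t)$ is $C^1$, and its derivative is found by differentiating \eqref{eq:functional} with the map held fixed:
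\begin{equation}\label{eq:first-all}
 \partial_tE(t)=-\int_X\frac{\partial_t\mu_t\,\langle a_t,a_t\rangle}{(1-|\mu_t|^2)^2},
 \qquad a_t:=(u_t)_z-\bar\mu_t(u_t)_{\bar z}.
\end{equation}
This gives the first equality in \eqref{eq:first}. The second follows by integration by parts from $\nabla_{\bar z}u_z=0$.

Again by (H1) or Lemma~\ref{lem:tree}, the right side of \eqref{eq:first-all} is differentiable at $t=0$. Since $\nabla_{\bar t}a_t=\bar\beta$ there,
\begin{equation}\label{eq:parts}
 \partial_{\bar t}\partial_tE=-2\int_X\langle\mu u_z,\bar\beta\rangle
 =2\int_X\langle\beta-\nabla_{\bar z}w,\bar\beta\rangle
 =2\int_X\Bigl(|\beta|^2+\langle w,\overline{\nabla_z\beta}\rangle\Bigr).
\end{equation}
The Euler--Lagrange equation of \eqref{eq:functional}, for $v=u_t$, reads
\[
 \nabla_z(v_{\bar z}-\mu_tv_z)-\nabla_{\bar z}(\bar\mu_tv_{\bar z})=O(|t|^2).
\]
Apply $\nabla_t$ at $t=0$. If $R$ is the curvature tensor of the target, we obtain
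\[
 \nabla_z\beta=-R(w,u_z)u_{\bar z}=|u_z|^2w-\langle w,u_{\bar z}\rangle u_z.
\]
For the target $\R$, both expressions on the right are zero. Substituting in \eqref{eq:parts} proves \eqref{eq:second}.

The Cauchy--Schwarz inequality now gives
\[
 2|\partial_tE|^2\le2E\int_X|\beta|^2\le E\,\partial_{\bar t}\partial_tE,
\]
which says that $\partial_{\bar t}\partial_t(-1/E)\ge0$. This holds at every point of every holomorphic disk in $\Tg$, so $-1/E$ is subharmonic on each such disk. Finally, $E$ is continuous on $\Tg$, because by \eqref{eq:functional} a small Beltrami differential changes all energies by a factor close to $1$.
\end{proof}

\subsection{Components of constant energy}

\begin{proposition}\label{prop:constant}
Suppose that $E$ is constant on a component $U$ of $N(\tau)$. Let $X\in U$ be a point at which $D$ is reduced, with period map $F$.
\begin{enumerate}
\item If $Y=\HH^3$, then $u=v\circ F$ for a map $v:\HH\to Y$.
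\item If $Y$ is a tree, then $\Phi=F^*\Psi$ for a meromorphic quadratic differential $\Psi$ on $\HH$.
\end{enumerate}
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:descent} for the map $u$ in case (i), and for the map $\Phi/dF^2:\widetilde X\to\mathbb P^1$ in case (ii). Let $x$ be a critical point of $F$, and denote its image in $X$ by $x$ as well. Use the family \eqref{eq:move} with $n=2$ and $j=0$:
\[
 F_t=F(x)+\zeta^2+t\chi,\qquad\mu=\frac{\chi_{\bar\zeta}}{2\zeta}.
\]
In the tree case, take $d\chi$ supported in an annulus on which $\Phi$ has no zeros. Put
\[
 W:=w-\frac{\chi}{2\zeta}\,u_\zeta .
\]
This is the derivative of $u_t$ along the level sets of $(\zeta,t)\mapsto F_t(\zeta)$. It equals $w$ outside the coordinate disk.

\step{Step 1: The function $\langle W,W\rangle$ is constant.}
Since $E(t)$ is constant, \eqref{eq:first} and the Cauchy--Pompeiu formula give
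\[
 0=-\int_X\frac{\chi_{\bar\zeta}}{2\zeta}\langle u_\zeta,u_\zeta\rangle=\frac\pi2\langle u_\zeta,u_\zeta\rangle(x).
\]
Thus $\Phi$ vanishes at $x$. By \eqref{eq:second}, $\beta=0$, and $w$ and $u_z$ are everywhere linearly dependent. Away from $x$ we have $\nabla_{\bar z}W=\beta=0$, so $W$ is holomorphic there. Hence $\langle W,W\rangle$ is a holomorphic function on $X\setminus\{x\}$. (In the tree case it descends to $X$ because $W$ is odd, and it is bounded near the other zeros of $\Phi$.) Near $x$,
\[
 \langle W,W\rangle=\langle w,w\rangle-\frac{\langle w,u_\zeta\rangle}{\zeta}+\frac{\langle u_\zeta,u_\zeta\rangle}{4\zeta^2}=O(|\zeta|^{-1}).
\]
On a curve of positive genus, a function with at most one simple pole is constant. In the tree case it follows that $W$ is locally constant.

\step{Step 2: If $Y=\HH^3$, then $W=0$.}
By (H1), $W$ is a trace-free holomorphic map $\cE\to\cE(x)$. It commutes with $\partial u$, since $W$ and $u_z$ are linearly dependent. By Step~1 its eigenvalues $\pm a$ are constant. If $W\ne0$, then $W-a$ has generic rank one. Its kernel is a $\partial u$-invariant line subbundle $L_1\subset\cE$, and its image lies in $L_2(x)$ for a $\partial u$-invariant line subbundle $L_2\subset\cE$. We obtain a nonzero map
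\[
 L_1^{-1}\simeq\cE/L_1\longrightarrow L_2(x).
\]
By stability, the source has degree at least $1$ and the target has degree at most $0$. This is impossible.

\step{Step 3: Integration along the level sets.}
For small $t_0$ we have $F_t=F_{t_0}+(t-t_0)\chi$, so the family recentered at $t_0$ is of the same kind. In the tree case, the zeros of $\Phi_{t_0}$ still avoid the support of $d\chi$, by continuity. Hence Steps~1 and~2 apply at every small $t_0$. Work on a small bidisk in $(\zeta,t)$ on which $\chi=1$. There $W$ is the derivative of $u_t(\zeta)$ along the vector field
\[
 \xi=\partial_t-\frac1{2\zeta}\partial_\zeta,
\]
which is tangent to the curves $\zeta^2+t=\text{const}$, and $\overline W$ is the derivative along $\bar\xi$.

If $Y=\HH^3$, then $u_t(\zeta)$ is constant on these curves, so
\[
 u(\zeta)=u_{\zeta^2}(0).
\]
The smooth map $z\mapsto u_z(0)$ is therefore harmonic for $z\ne0$, hence also at $z=0$, and so it is real-analytic. This gives the required germ.

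If $Y$ is a tree, consider the function
\[
 \psi(\zeta,t):=\frac{\Phi_t}{dF_t^2}=\Bigl(\frac1{2\zeta}\partial_\zeta u_t\Bigr)^2,
\]
which is continuous for $\zeta\ne0$. The fields $\xi$ and $\bar\xi$ commute with $\frac1{2\zeta}\partial_\zeta$, and $W$ is locally constant in $\zeta$. By Lemma~\ref{lem:tree}, wherever $\psi\ne0$ it is therefore differentiable with $\xi\psi=\bar\xi\psi=0$. On each connected punctured curve $\{(\zeta,z-\zeta^2):0<|\zeta|<\varepsilon\}$, with $z$ small, every nonzero level set of $\psi$ is thus open and closed. So $\psi$ is constant on this curve, and $\psi(\zeta,0)=\psi(-\zeta,0)$. Hence $\Phi/dF^2$ is a meromorphic function of $\zeta^2$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

We begin with the terminology of \cite{HuZuo}. By uniformization, a \textbf{compact hyperbolic orbicurve} is an orbifold quotient $B=\Lambda\backslash\HH$, where $\Lambda\subset\PSL_2(\R)$ is discrete and cocompact. Let $\cH_{g,d}(B)$ be the stack of maps of degree $d>0$ from smooth connected curves of genus $g$ to $B$. It is algebraic and of finite type (see \cite{AbramovichVistoli02}). Put
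\[
 \widetilde\cH_{g,d}(B):=\cH_{g,d}(B)\times_{\Mg}\Tg.
\]

\begin{definition}\label{def:hurwitz}
A connected submanifold $U\subset\Tg$ is a \textbf{marked fixed-target orbifold Hurwitz component} if, for some $B$ and $d$, the projection to $\Tg$ identifies a connected component of $\widetilde\cH_{g,d}(B)$ with $U$.
\end{definition}

\subsection{From algebraicity to discreteness}

Assume that $\Gamma:=\rho(\Pi)$ is not discrete. Steps~1--3 prove Proposition~\ref{prop:main}, and Step~4 deduces that (i) fails.

\step{Step 1: Choice of a local field.}
The Lie algebra of the closure of $\Gamma$ is nonzero, and it is an ideal of $\mathfrak{sl}_2(\R)$ because $\Gamma$ is Zariski dense. So $\Gamma$ is dense in $\SL_2(\R)$. By Selberg's lemma \cite{Selberg60}, the finitely generated linear group $\Gamma$ has a torsion-free subgroup of finite index. This subgroup is still dense, so it contains an elliptic element $\rho(\gamma_0)$. An eigenvalue $\lambda$ of $\rho(\gamma_0)$ is not a root of unity.

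Let $K\subset\C$ be the field generated by $\lambda$ and the matrix entries of $\Gamma$. We apply a lemma of Tits \cite[Lemma~4.1]{Tits72}: if $K$ is a finitely generated field and $\lambda\in K^\times$ has infinite order, then there is an embedding $\iota$ of $K$ in a local field $k$ with $|\iota(\lambda)|\ne1$. If $k=\R$, replace it by $\C$. The representation
\[
 \sigma:=\iota\circ\rho:\Pi\longrightarrow\SL_2(k)
\]
is Zariski dense and unbounded, and $\sigma(\gamma_0)$ has no fixed point in $Y$. Let $E=E_\sigma$. By Proposition~\ref{prop:variation}, $-1/E$ is negative, continuous and plurisubharmonic.

\step{Step 2: Invariance of the energy.}
Let $\varphi$ be a mapping class with $\varphi U=U$, and write $\varphi\cdot\rho=\rho\circ\varphi_*^{-1}$. Then $U$ is a component of both $N(\bar\rho)$ and $N(\varphi\cdot\bar\rho)$. Since $e\ge2$, Lemma~\ref{lem:local}(ii) provides an invertible matrix $A$ and signs $\epsilon(\gamma)$ with
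\[
 (\varphi\cdot\rho)(\gamma)\,A=\epsilon(\gamma)\,A\,\rho(\gamma),\qquad\gamma\in\Pi.
\]
These equations are linear in $A$ with coefficients in $K$, so we may take $A\in\GL_2(K)$. The isometry $\iota(A)$ of $Y$ then conjugates the action of $\sigma$ to that of $\varphi\cdot\sigma$. Hence
\[
 E_\sigma(\varphi X)=E_{\varphi\cdot\sigma}(\varphi X)=E_\sigma(X).
\]

\step{Step 3: The energy is not constant on $U$.}
Suppose that it is, and apply Proposition~\ref{prop:constant} at a point of $U$ where $D$ is reduced.

If $Y=\HH^3$, then $u=v\circ F$. As $F$ is surjective, $v\circ\rho(\gamma)=\sigma(\gamma)\circ v$ for all $\gamma\in\Pi$. So $v$ sends the fixed point of $\rho(\gamma_0)$ in $\HH$ to a fixed point of $\sigma(\gamma_0)$, contrary to Step~1.

If $Y$ is a tree, then $\Phi=F^*\Psi$ with $\Psi\ne0$. The differential $\Psi$ is invariant under $\Gamma$, and by density under all of $\SL_2(\R)$. This is impossible: a quarter turn about a point where $\Psi$ is finite and nonzero changes the sign of its value at that point. Proposition~\ref{prop:main} follows.

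\step{Step 4: Liouville's theorem.}
Suppose that $p(U)$ is a closed algebraic subvariety. Let $Z$ be its reduced inverse image in the level-three moduli space $\Mg[3]$, which is a smooth quasi-projective variety, and let $q:\Tg\to\Mg[3]$ be the natural Galois covering. The analytic set $q^{-1}(Z)$ is the union of the countably many translates of $U$. It therefore has dimension $b$, and the closed connected $b$-manifold $U$ is one of its irreducible components. Thus
\[
 U^\circ:=U\cap q^{-1}(Z_{\mathrm{reg}})
\]
is dense in $U$ and is a connected component of $q^{-1}(Z_{\mathrm{reg}})$. It is a Galois covering of a connected component $S$ of $Z_{\mathrm{reg}}$, and its deck transformations are mapping classes that preserve $U$.

By Step~2, $-1/E$ descends to a negative plurisubharmonic function on $S$. Being bounded above, this function extends plurisubharmonically to a smooth projective compactification of $S$, so it is constant by the maximum principle. Then $E$ is constant on $U$, contrary to Step~3. This proves (i)$\Rightarrow$(ii).

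\subsection{Hurwitz components and their algebraicity}

We now prove (ii)$\Rightarrow$(iii)$\Rightarrow$(i).

\step{Step 1: The marked Hurwitz space.}
Let $B=\Lambda\backslash\HH$ be any compact hyperbolic orbicurve. A nonconstant map from a marked curve $X$ to $B$ is the same as a homomorphism $\tau:\Pi\to\Lambda$ together with a period map $F$ for $\tau$, up to the action of $\Lambda$. Such an object has no nontrivial automorphisms. The conjugacy class of $\tau$ is locally constant in families, and it determines the degree, which is $2\pi e/\operatorname{Area}(B)$. So $\widetilde\cH_{g,d}(B)$ is a disjoint union of open analytic subspaces $\widetilde\cH_\tau$, one for each class that occurs.

Lemma~\ref{lem:local}(i) gives a bijective holomorphic map $N(\tau)\to\widetilde\cH_\tau$. It is an immersion, because its composite with the projection to $\Tg$ is the inclusion. The first-order deformations of $(X,F)$ form the kernel of \eqref{eq:linearized}, so the Zariski tangent spaces of $\widetilde\cH_\tau$ have dimension $b=\dim N(\tau)$. The immersion is therefore a local isomorphism, and the projection induces
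\begin{equation}\label{eq:hurwitz}
 \widetilde\cH_\tau\xrightarrow{\ \sim\ }N(\tau).
\end{equation}

If $\rho(\Pi)$ is discrete, then so is $\Lambda:=\bar\rho(\Pi)$. This group is cocompact, since $F$ is surjective and $X$ is compact. By \eqref{eq:hurwitz} with $\tau=\bar\rho$, the manifold $U$ is a Hurwitz component. This proves (ii)$\Rightarrow$(iii).

\step{Step 2: Algebraicity of the image.}
Assume (iii), and let $\cH^\circ$ be the connected component of $\cH_{g,d}(B)$ over which $U$ lies. Since $\widetilde\cH_{g,d}(B)\to\cH_{g,d}(B)$ is a covering, $U$ maps onto $\cH^\circ$. Thus $p(U)$ is the image of $\cH^\circ$ in $\Mg$, which is constructible by Chevalley's theorem. It remains to show that it is closed in the classical topology.

Let $f_j:X_j\to B$ be points of $\cH^\circ$ with $X_j\to X$ in $\Mg$. Choose markings so that $X_j\to X$ in $\Tg$, and identify the underlying surfaces by means of a chart of Beltrami differentials. Fix $x_0\in\widetilde X$, and represent $f_j$ by a pair $(\tau_j,F_j)$ with $F_j(x_0)$ in a fixed compact subset of $\HH$. By the Schwarz--Pick lemma,
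\[
 d_{\HH}\bigl(F_j(x_0),\tau_j(\gamma)F_j(x_0)\bigr)\le d_{\widetilde X_j}(x_0,\gamma x_0),
\]
and for each $\gamma\in\Pi$ the right side is bounded in $j$. As $\Lambda$ is discrete and $\Pi$ is finitely generated, the $\tau_j$ are equal to a single $\tau$ along a subsequence. Since $N(\tau)$ is closed, it contains $X$. By \eqref{eq:hurwitz}, this subsequence of the $f_j$ converges to a map $X\to B$, which lies in $\cH^\circ$. Hence $X\in p(U)$. This gives (iii)$\Rightarrow$(i), and Theorem~\ref{thm:main} is proved.\qed

\end{document}
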